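\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\nc}{\newcommand}
\nc{\hg}{\mathfrak h}\nc{\kg}{\mathfrak k}\nc{\qg}{\mathfrak q}
\nc{\pg}{\mathfrak p}\nc{\ggo}{\mathfrak g}
\nc{\sug}{\mathfrak{su}}\nc{\sog}{\mathfrak{so}}\nc{\spg}{\mathfrak{sp}}
\nc{\RR}{\mathbb R}\nc{\CC}{\mathbb C}\nc{\mca}{\mathcal M}
\nc{\la}{\langle}\nc{\ra}{\rangle}\nc{\unm}{\tfrac12}\nc{\unc}{\tfrac14}
\nc{\Spe}{\mathrm{Sp}}\nc{\gk}{g_{\mathrm B}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rc}{Rc}\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sc}{Sc}\DeclareMathOperator{\kil}{B}
\DeclareMathOperator{\cas}{cas}\DeclareMathOperator{\disc}{disc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
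\newtheorem{remark}[theorem]{Remark}

\title[Einstein metrics on $H\times H/\Delta K$]
{Einstein metrics on $H\times H/\Delta K$ via $2\times2$ matrices and Casimir eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the three theorems of Lauret and Will on normal,
diagonal and non-diagonal Einstein metrics on $H\times H/\Delta K$, where $H$ is
a compact simple Lie group. One formula in $2\times2$ matrices gives the Ricci
tensor in all cases. One inequality gives both the symmetry $x_1=x_2$ of the
diagonal Einstein metrics and their instability. The classification of standard
Einstein spaces is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Invariant Einstein metrics on a compact homogeneous space of a non-simple group
are hard to find, in part because the isotropy representation tends to have
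equivalent summands. Lauret and Will \cite{HHK} treated the basic example
$$
M=G/\Delta K,\qquad G=H\times H,\qquad \Delta K=\{(k,k):k\in K\},
$$
where $H$ is a compact connected simple Lie group and $K$ is a proper closed
subgroup of positive dimension. The aim of this paper is to reprove their three
main theorems in a simpler way.

Let $\la\cdot,\cdot\ra=-\kil_\hg$ be the negative of the Killing form and let
$\hg=\kg\oplus\qg$ be the orthogonal decomposition. Put $d=\dim\kg$, $n=\dim\qg$
and $m=\dim M=2n+d$. The tangent space of $M$ at the origin is
$\pg=\pg_1\oplus\pg_2\oplus\pg_3$, where
$$
\pg_1=(\qg,0),\qquad \pg_2=(0,\qg),\qquad \pg_3=\{\bar Z:=(Z,-Z):Z\in\kg\}.
$$
For $x_1,x_2,x_3>0$ and $x_1x_2>x_4^2$, we write $g=(x_1,x_2,x_3,x_4)$ for the
$G$-invariant metric in which $(X,Y)+\bar Z$, with $X,Y\in\qg$, has squared length
$$
x_1|X|^2+x_2|Y|^2+2x_4\la X,Y\ra+2x_3|Z|^2.
$$
The metrics with $x_4=0$ are called \emph{diagonal} and form the space
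$\mca^{diag}$. The \emph{normal} metrics, those induced by bi-invariant metrics on
$G$, form the space $\mca^{norm}$. The \emph{standard} metric is $\gk=(1,1,1,0)$.
A subscript $1$ indicates unit volume, and metrics are counted up to scaling.

We start with normal metrics.

\begin{theorem}\label{thm1}\hfill
\begin{enumerate}[\rm(i)]
\item Every normal metric on $M$ is diagonal.
\item No normal metric on $M$ is Einstein.
\item The only critical point of $\Sc:\mca_1^{norm}\to\RR$ is the standard metric,
and it is a global minimum. The Ricci flow does not preserve $\mca^{norm}$.
\end{enumerate}
\end{theorem}

The second theorem involves the Casimir operator $C$ of $\kg$ on $\qg$, taken with
respect to $\la\cdot,\cdot\ra|_\kg$.

\begin{theorem}\label{thm2}\hfill
\begin{enumerate}[\rm(i)]
\item There is a diagonal Einstein metric on $M$ if and only if
\begin{enumerate}[\rm(a)]
\item $C=\kappa I$ for some $\kappa\in\RR$,
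\item $\kil_\kg=a\kil_\hg|_\kg$ for some $a\in\RR$, and
\item $\disc:=(2\kappa+1)^2-8a(1-a+\kappa)\ge0$.
\end{enumerate}
Here $0\le a<1$ and $0<\kappa=\frac{(1-a)d}{n}\le\unm$. If $\kg$ is abelian, the
only such metric is $(x,x,1,0)$ with $x=\frac{\kappa+1}{2\kappa+1}$. Otherwise
they are
$$
g_1=(x_+,x_+,1,0),\quad g_2=(x_-,x_-,1,0),\qquad
x_\pm=\frac{2\kappa+1\pm\sqrt{\disc}}{4a}.
$$
These two are non-homothetic unless $H/K$ is locally $\Spe(24)/\Spe(8)^3$ or
$\Spe(12)/\Spe(3)^4$, where they coincide. The Ricci flow preserves $\mca^{diag}$
if and only if {\rm(a)} and {\rm(b)} hold.
\item Up to scaling, each diagonal Einstein metric is a canonical variation of the
submersion $M\to H/K\times H/K$, whose fiber is $K\times K/\Delta K$.
\item Each diagonal Einstein metric is $G$-unstable. When there are two, $g_1$ has
coindex $\ge2$ and is a local minimum of $\Sc:\mca_1^{diag}\to\RR$, and $g_2$ is a
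saddle point.
\end{enumerate}
\end{theorem}

The third theorem allows $x_4\neq0$.

\begin{theorem}\label{thm3}
Let $H/K$ be an irreducible symmetric space.
\begin{enumerate}[\rm(i)]
\item The metric $g_5=(\unm,\tfrac32,1,\unm)$ is Einstein.
\item Suppose that $\kil_\kg=a\kil_\hg|_\kg$ with $a>0$. Then $a\ne\unm$. Up to
isometry and scaling, the Einstein metrics of the form $(x_1,x_2,x_3,x_4)$ are the
following, and they are pairwise non-homothetic:
\begin{itemize}
\item for $a<\unm$: $g_1$, $g_2$ and $g_5$, where
$x_\pm=\frac{1\pm\sqrt{1-a(3-2a)}}{2a}$;
\item for $a>\unm$: $g_3=(1,1,1,y)$ and $g_5$, where
$y=\unm\sqrt{\frac{2a-1}{2-a}}$.
\end{itemize}
\item If $\kg$ is simple, these are all the $G$-invariant Einstein metrics on $M$.
\end{enumerate}
\end{theorem}

The statements, including the names of the metrics, come from \cite{HHK}. As
observed there, the existence of the diagonal metrics also follows from
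\cite[9.90]{Bss}. The diagonal theory was extended to aligned spaces in
\cite{Es2,Rical}. Guti\'errez \cite{Gtr} derived the scalar curvature and the
stability of the non-diagonal metrics from the Ricci formulas of \cite{HHK}.

The proof given here differs from that of \cite{HHK} in three ways.
\begin{itemize}
\item In \cite{HHK} the diagonal and non-diagonal Ricci tensors are obtained
separately, the latter by a computation of several pages. Writing
$\pg_1\oplus\pg_2=\qg\otimes\RR^2$, we get both in a few lines
(Proposition \ref{ricci}).
\item One estimate, \eqref{key}, forces $x_1=x_2$ and also provides the unstable
direction. No Lichnerowicz Laplacian is computed.
\item In \cite{HHK}, Theorem \ref{thm1}(ii), the instability and the two
exceptional spaces all rest on inspecting $17$ families and $50$ further spaces,
drawn from the classification of Wang and Ziller \cite{WZ}. We use instead that
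(a) and (b) make the projection onto $\kg$, minus its trace part, a Casimir
eigenvector in $S^2\hg$. This leaves at most three values of $a-\kappa$ for each
$\hg$.
\end{itemize}
Beyond textbook material, the only input is Vogel's list of the Casimir
eigenvalues on $S^2\hg$, recalled in \S\ref{const}. It is not needed for the
criterion (a)--(c), for the instability, or for solving the Einstein equations.

The curvature is computed in \S\ref{preli}, and the constants $a$ and $\kappa$ are
studied in \S\ref{const}. Theorem \ref{thm1} is proved in \S\ref{normal},
Theorem \ref{thm2} in \S\ref{diag} and \S\ref{stab}, and Theorem \ref{thm3} in
\S\ref{nondiag}.

\section{Preliminaries}\label{preli}

\subsection{Casimir operators}
Fix orthonormal bases $\{Z_j\}$ of $\kg$ and $\{X_i\}$ of $\qg$, and set
$$
\Gamma=-\sum_j(\ad Z_j)^2,\qquad A=\Gamma|_\kg,\qquad C=\Gamma|_\qg .
$$
Then $\kil_\kg=\kil_\hg(A\cdot,\cdot)$ on $\kg$, so (b) says that $A=aI$. Split the
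trace that defines $\kil_\hg$ along $\kg\oplus\qg$, and use that
$\la[\cdot,\cdot],\cdot\ra$ is totally skew. For $X,Y\in\qg$ and $Z,W\in\kg$ this
gives
\begin{equation}\label{sums}
\begin{gathered}
\sum_j\la[X,Z_j],[Y,Z_j]\ra=\sum_i\la[X,X_i]_\kg,[Y,X_i]_\kg\ra=\la CX,Y\ra,\\
\sum_i\la[X,X_i]_\qg,[Y,X_i]_\qg\ra=\la(I-2C)X,Y\ra,\\
\sum_i\la[Z,X_i],[W,X_i]\ra=\la(I-A)Z,W\ra,\qquad \sum_i\la[Z,X_i],[X,X_i]\ra=0.
\end{gathered}
\end{equation}
Thus $0\le C\le\unm I$, and $C=\unm I$ if and only if $[\qg,\qg]\subset\kg$. Also
$0\le A<I$, because $\{Z\in\kg:[Z,\qg]=0\}$ is a proper ideal of $\hg$. Finally,
\begin{equation}\label{c}
c:=\tr C=\tr(I-A)\in(0,\tfrac n2].
\end{equation}
Under (a) and (b) we therefore have $0\le a<1$, $0<\kappa\le\unm$ and
$n\kappa=(1-a)d$.

\subsection{Ricci curvature}
For a $g$-orthonormal basis $\{E_\alpha\}$ of $\pg$, the Ricci tensor is
$\Rc=-\unm\kil_\ggo-\unm\Sigma_1+\unc\Sigma_2$ (see \cite[7.38]{Bss}), where
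\begin{align*}
\Sigma_1(U,U')&=\sum_\alpha g([U,E_\alpha]_\pg,[U',E_\alpha]_\pg),\\
\Sigma_2(U,U')&=\sum_{\alpha,\beta}g([E_\alpha,E_\beta]_\pg,U)\,
g([E_\alpha,E_\beta]_\pg,U').
\end{align*}
From now on we scale so that $x_3=1$. Identify $\pg_1\oplus\pg_2$ with
$\qg\otimes\RR^2$ by $X\otimes v=(v_1X,v_2X)$, and put
$$
P=\begin{bmatrix}x_1&x_4\\x_4&x_2\end{bmatrix},\qquad
J=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad \bar P=JPJ,\qquad D=\det P.
$$
Then $g(X\otimes v,Y\otimes w)=\la X,Y\ra\,v^tPw$, and the brackets are
\begin{gather*}
[X\otimes v,Y\otimes w]_\pg=[X,Y]_\qg\otimes(v_1w_1,v_2w_2)
+\unm(v^tJw)\,\overline{[X,Y]_\kg},\\
[\bar Z,X\otimes v]=[Z,X]\otimes Jv,\qquad [\bar Z,\bar W]_\pg=0.
\end{gather*}
Two scalars will appear:
\begin{equation}\label{ts}
\tau:=\tr(P^{-1}\bar P)=\frac{4x_1x_2}{D}-2,\qquad
\sigma:=\tr(P^{-1}\bar P^{-1})=\frac{(x_1-x_2)^2+2D}{D^2}.
\end{equation}

\begin{proposition}\label{ricci}
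Suppose that $x_4=0$ or that $[\qg,\qg]\subset\kg$. Then
$\Rc(\pg_1\oplus\pg_2,\pg_3)=0$, and
\begin{align}
4\Rc(X\otimes v,Y\otimes w)&=\la X,Y\ra\,v^tw
+\la CX,Y\ra\,v^t\big(2I+\tau P-2\bar P-\bar P^{-1}\big)w,\label{R12}\\
8\Ric|_{\pg_3}&=4I+(\sigma-2\tau)(I-A),\label{R3}\\
\Sc&=\tfrac d2+\tfrac{n+2c}{4}\tr P^{-1}-\tfrac c8(\sigma+2\tau).\label{Sc}
\end{align}
Here $\Ric$ is the Ricci operator and $\pg_3$ is identified with $\kg$.
\end{proposition}

\begin{proof}
Choose a $P$-orthonormal basis $f_1,f_2$ of $\RR^2$, along the axes if $x_4=0$.
Then $\sum f_kf_k^t=P^{-1}$. In the basis $\{X_i\otimes f_k,\ \bar Z_j/\sqrt2\}$,
each sum is a sum from \eqref{sums} times a sum over the $f_k$.

Take $U=X\otimes v$ and $U'=Y\otimes w$, and put $\eta=\la CX,Y\ra$. The terms
involving $[\qg,\qg]_\qg$ contribute $\epsilon=\la(I-2C)X,Y\ra\,v^tw$ to each of
$\Sigma_1$ and $\Sigma_2$. Indeed, if $x_4=0$ the $x_k$ cancel, and if
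$[\qg,\qg]\subset\kg$ these terms and $\epsilon$ both vanish. The remaining terms
are
\begin{align*}
\Sigma_1-\epsilon&=\tfrac\eta2\sum_k(v^tJf_k)(f_k^tJw)+\tfrac\eta2(Jv)^tP(Jw)
=\tfrac\eta2\,v^t(\bar P^{-1}+\bar P)w,\\
\Sigma_2-\epsilon&=\eta\sum_k(v^tPJf_k)(f_k^tJPw)=\eta\,v^tP\bar P^{-1}Pw.
\end{align*}
The matrix $\bar P^{-1}P$ has determinant $1$ and trace $\tau$, so
$P\bar P^{-1}P=\tau P-\bar P$ by Cayley--Hamilton. Since
$-\kil_\ggo(U,U')=\la X,Y\ra\,v^tw$, we obtain \eqref{R12}.

For $U=\bar Z$ and $U'=\bar W$, the sums $\Sigma_1$ and $\Sigma_2$ are
$\la(I-A)Z,W\ra$ times $\sum_kf_k^t\bar Pf_k=\tau$ and
$\sum_{k,l}(f_k^tJf_l)^2=\sigma$, respectively. As
$-\kil_\ggo=g=2\la Z,W\ra$ on this pair, \eqref{R3} follows. For $U=\bar Z$ and
$U'=X\otimes v$, the Killing form vanishes and both sums are multiples of
$\sum_i\la[Z,X_i],[X,X_i]\ra=0$. Taking traces gives \eqref{Sc}.
\end{proof}

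For a diagonal metric put $u_i=1/x_i$. Then $\bar P=P$, $\tau=2$ and
$\sigma=u_1^2+u_2^2$, so the proposition reads
\begin{gather}
4\big(\Ric-\unm I\big)\big|_{\pg_i}=(u_i-2)(I-u_iC),\qquad i=1,2,\label{D12}\\
8\big(\Ric-\unm I\big)\big|_{\pg_3}=(u_1^2+u_2^2-4)(I-A),\label{D3}\\
\Sc=\tfrac{d-c}2+\tfrac{n+2c}4(u_1+u_2)-\tfrac c8(u_1^2+u_2^2).\label{DSc}
\end{gather}
In particular,
\begin{equation}\label{std}
\Ric(\gk)|_{\pg_i}=\unc(I+C),\quad i=1,2,\qquad \Ric(\gk)|_{\pg_3}=\unc(I+A).
\end{equation}

We shall use the normalized scalar curvature $S:=D^{n/m}\Sc$. Up to a fixed
positive factor, it is the scalar curvature of the unit volume multiple of $g$, so
it is a homothety invariant. Its gradient is a negative multiple of the traceless
Ricci tensor \cite[Chapter 4]{Bss}.

\section{Casimir constants}\label{const}

Throughout this section we assume (a) and (b).

\begin{lemma}\label{ineq}
$1-2\kappa\le3(1-a)$.
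\end{lemma}

\begin{proof}
Let $L_j=\ad Z_j|_\qg$, and consider the self-adjoint operator
$\Omega F=-\sum_jL_jFL_j$ on $\End(\qg)$. By \eqref{sums},
$$
\tr\Omega^2=\sum_{j,l}\big(\tr L_jL_l\big)^2=d(1-a)^2 .
$$
For $F$ in the $d$-dimensional space $\ad\kg|_\qg$ we have
$aF=-\sum_j[L_j,[L_j,F]]=2\kappa F-2\Omega F$. So $\kappa-\frac a2$ is an
eigenvalue of $\Omega$ of multiplicity at least $d$, and therefore
$|\kappa-\frac a2|\le1-a$. This implies the claim.
\end{proof}

We now recall Vogel's description of $S^2\hg$; see \cite[\S1]{LM}, or \cite{IK}.
Normalize the Casimir operator of $\hg$ to be the identity on the adjoint
representation. On the complement of the invariant line in $S^2\hg$, its
eigenvalues are among
$$
2+\frac2{h^\vee},\qquad 2-\frac\beta{h^\vee},\qquad 2-\frac\gamma{h^\vee},
\qquad\text{where } h^\vee=\beta+\gamma-2
$$
and $\beta,\gamma$ are as follows.
$$
\begin{array}{c|cccccccc}
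\hg&\sug(N)&\spg(N)&\sog(N),\ N\ge7&G_2&F_4&E_6&E_7&E_8\\ \hline
\beta&2&1&4&10/3&5&6&8&12\\
\gamma&N&N+2&N-4&8/3&6&8&12&20
\end{array}
$$

\begin{lemma}\label{vogel}
The number $b:=a-\kappa$ is one of $-\frac1{h^\vee}$, $\frac\beta{2h^\vee}$,
$\frac\gamma{2h^\vee}$. In particular, $a\ne\kappa$.
\end{lemma}

\begin{proof}
Identify $S^2\hg$ with the symmetric operators on $\hg$, and define a linear map
$T$ by $T(X\otimes X)=-(\ad X)^2$. For an orthonormal basis $\{e_i\}$ of $\hg$, we
have $T(X\otimes X)=\sum_i[e_i,X]\otimes[e_i,X]$. Hence the Casimir operator of
$\hg$ on $S^2\hg$ is $2-2T$.

Let $\Pi=\sum Z_j\otimes Z_j$ be the projection onto $\kg$. Then $TI=I$ and
$T\Pi=\Gamma=\kappa I+b\Pi$. By \eqref{c},
\begin{equation}\label{dim}
(n+d)\kappa=(1-b)d.
\end{equation}
So the nonzero traceless operator $\Pi-\frac d{n+d}I$ is an eigenvector of $T$
with eigenvalue $b$.
\end{proof}

\begin{remark}
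A scalar Casimir operator on $\qg$ is the Einstein condition for the standard
metric on $H/K$ \cite{WZ}. Conditions of the same kind govern conformal embeddings
of affine vertex algebras \cite{AP}, and the known conformal levels suggested
Lemma \ref{vogel}.
\end{remark}

The next result is used only to name the two exceptional spaces in
Theorem \ref{thm2}.

\begin{proposition}\label{equal}
We have $\disc=0$ if and only if $(\hg,\kg)$ is $(\spg(24),\spg(8)^3)$ or
$(\spg(12),\spg(3)^4)$, with the block diagonal embedding.
\end{proposition}

\begin{proof}
Expanding gives
\begin{equation}\label{disc}
\disc=(1-2\kappa)^2-8b(1-a)=(1-2a)^2-4b(1-b).
\end{equation}
Suppose that $\disc=0$. Then $b>0$, by \eqref{disc} and Lemma \ref{vogel}. So
$a>\kappa>0$. Thus $\kg$ is semisimple, $\Gamma$ is invertible, and $\kg$ is the
top eigenspace of $\Gamma$.

\smallskip\noindent\emph{Exceptional and orthogonal algebras.}
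By Lemma \ref{vogel}, either $\frac15\le b<\unm$, or $\hg=\sog(N)$ and
$b=\frac2{N-2}$. In the first case $(1-2\kappa)^2-8b(1-b-\kappa)$ is convex in
$\kappa$ and negative at $\kappa=0$ and $\kappa=\unm$. So $\disc<0$, a
contradiction.

In the second case $(1-2a)^2=8(N-4)/(N-2)^2$, and $a$ is rational by \eqref{dim}.
Hence $N=2s^2+4$ for an integer $s\ge2$. Then $b=\frac1{s^2+1}$ and
$a=\unm\pm\frac s{s^2+1}$, and \eqref{dim} becomes
$$
2s^2d=(s^2+2)(2s^2+3)(s^2\pm2s-1).
$$
The last factor is prime to $s$, so $s^2$ divides $6$. This is impossible.

\smallskip
For the two remaining types we use the following standard facts (see
\cite[\S13.4, \S22]{Hum}). The Casimir operator of $\kg$ acts on the irreducible
module $V_\lambda$ by $\cas(\lambda)=\la\lambda,\lambda+2\delta\ra$, where $\delta$
is half the sum of the positive roots. In $V_\lambda\otimes V_\mu$, the module
$V_{\lambda+\mu}$ occurs once, and all other constituents have a smaller
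eigenvalue.

\smallskip\noindent\emph{Unitary algebras.}
Let $\hg=\sug(N)$. Since $\Gamma$ is invertible, $\CC^N$ is an irreducible
$\kg$-module $V_\lambda$. The top eigenspace in
$\hg_\CC\oplus\CC=V_\lambda\otimes V_{\lambda^*}$ is then
$\kg_\CC=V_{\lambda+\lambda^*}$. So $\kg$ is simple with highest root
$\lambda+\lambda^*$. The highest root is a fundamental weight except in types $A$
and $C$, where it equals $\lambda+\lambda^*$ only for the defining module or its
dual. As $\kg\ne\hg$, we get $\kg=\spg(N/2)$. This pair is symmetric, so
$\kappa=\unm$ and $\disc<0$, again a contradiction.

\smallskip\noindent\emph{Symplectic algebras.}
Let $\hg=\spg(N)$ and write $\CC^{2N}=\bigoplus V_{\lambda_i}$. The module
$\hg_\CC=S^2\CC^{2N}$ contains every $V_{2\lambda_i}$, so $\lambda_i\neq0$ and
$\cas(2\lambda_i)\le a$. By strict convexity, $\cas(\lambda_i+\lambda_j)<a$
whenever $\lambda_i\ne\lambda_j$. Hence the highest root of each simple ideal of
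$\kg$ is some $2\lambda_i$. This forces the ideals to be of the form
$\spg(k_1),\dots,\spg(k_r)$, with highest roots $2\omega_l$, where $\omega_l$ is
the highest weight of the defining module of $\spg(k_l)$.

Each $\lambda_i$ is nonzero on some $\spg(k_l)$. In the usual coordinates, where
$\omega_l=(1,0,\dots,0)$ and dominant weights are nonincreasing sequences of
nonnegative integers, we see that $\cas(2\lambda_i)\ge\cas(2\omega_l)=a$, with
equality only for $\lambda_i=\omega_l$. So each $\lambda_i$ is some $\omega_l$.
Each $\omega_l$ occurs once, because the top eigenspace $\kg_\CC$ is multiplicity
free. Therefore $\kg$ is block diagonal with $\sum k_l=N$. Since
$a=\frac{k_l+1}{N+1}$, all the $k_l$ have the same value $k$.

For $r\geq2$, the pair $(\spg(rk),\spg(k)^r)$ does satisfy (a) and (b), since the
irreducible summands of $\qg$ are permuted by permuting the blocks. By \eqref{c}
we have $\kappa=\frac{2k+1}{2(N+1)}$, and so
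$$
(N+1)^2\disc=k\big(k(r-2)^2-4(r-1)\big).
$$
As $r-1$ and $r-2$ are coprime, this vanishes exactly for $(r,k)=(3,8)$ and
$(r,k)=(4,3)$.
\end{proof}

\section{Normal metrics}\label{normal}

\begin{proof}[Proof of Theorem \ref{thm1}]
The bi-invariant metric $z_1\la\cdot,\cdot\ra\oplus z_2\la\cdot,\cdot\ra$ induces
the quotient norm on $\ggo/\Delta\kg$. The squared length of $(X,Y)+\bar Z$ is
thus
$$
\min_{W\in\kg}\big(z_1|X+W+Z|^2+z_2|Y+W-Z|^2\big)
=z_1|X|^2+z_2|Y|^2+\tfrac{4z_1z_2}{z_1+z_2}|Z|^2 .
$$
This proves (i). It also shows that the normal metrics with $x_3=1$ are given by
$u_1=1+t$ and $u_2=1-t$, with $|t|<1$. Put $p=u_1u_2=1-t^2$. By \eqref{DSc} and
\eqref{c},
$$
S=p^{-n/m}\Big(\frac{n+d}2+\frac{cp}4\Big),\qquad
\frac{dS}{dp}=\frac{n+d}{4m}\,p^{-1-n/m}(cp-2n)<0 .
$$
So $t=0$, which is $\gk$, is the only critical point and a global minimum.

A normal Einstein metric is critical, hence standard. By \eqref{std} we would then
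have (a) and (b) with $a=\kappa$, contrary to Lemma \ref{vogel}. This proves (ii).

Finally, suppose that the Ricci flow preserves the cone $\mca^{norm}$. Then the
gradient of $S$ at $\gk$ is tangent to $\mca^{norm}$. It must vanish, since $\gk$
is critical there, and this contradicts (ii).
\end{proof}

\section{Diagonal Einstein metrics}\label{diag}

\begin{proposition}\label{diagE}
A diagonal metric is Einstein if and only if {\rm(a)} and {\rm(b)} hold and
$u_1=u_2$ is a root of
$$
\phi(u):=(1-a+\kappa)u^2-(1+2\kappa)u+2a.
$$
Every diagonal Einstein metric satisfies
\begin{equation}\label{key}
\kappa(u_1+u_2)<1+2\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\Ric=\rho I$. If $\rho=\unm$, then \eqref{D3} gives
$u_1^2+u_2^2=4$. So $u_1<2$, and the right side of \eqref{D12} is negative
definite for $i=1$, which is absurd. Hence $\rho\ne\unm$, and the scalar factors in
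\eqref{D12} and \eqref{D3} are nonzero. It follows that $C$ and $A$ are scalar,
that is, (a) and (b) hold. The Einstein equations are now
\begin{equation}\label{E}
2(u_i-2)(1-\kappa u_i)=(1-a)(u_1^2+u_2^2-4),\qquad i=1,2.
\end{equation}
As a function of $u_i$, the left side has maximum $(1-2\kappa)^2/2\kappa$. If
\eqref{key} fails, then
$$
u_1^2+u_2^2-4\ge\tfrac12\big(2+\tfrac1\kappa\big)^2-4>\tfrac1{2\kappa^2}.
$$
Together these give $1-a<\kappa(1-2\kappa)^2\le\frac18(1-2\kappa)$, contrary to
Lemma \ref{ineq}. This proves \eqref{key}.

The difference of the two equations \eqref{E} is
$(u_1-u_2)\big(1+2\kappa-\kappa(u_1+u_2)\big)=0$. So $u_1=u_2=:u$, and then
\eqref{E} is equivalent to $\phi(u)=0$. The converse is clear from \eqref{D12} and
\eqref{D3}.
\end{proof}

\begin{remark}
Some relation between $a$ and $\kappa$ is needed here. In the arXiv version of
\cite{HHK}, the case $x_1\ne x_2$ is excluded by the negativity of a polynomial
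equal to $\kappa(1-2\kappa)^2-(1-a)(1+4\kappa-4\kappa^2)$. This negativity does not
follow from $0\le a<1$ and $0<\kappa\le\unm$ alone, as one sees by letting
$a\to1$. It does follow from Lemma \ref{ineq}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}, {\rm(i)} and {\rm(ii)}]
The discriminant of $\phi$ is $\disc$. If $a=0$, that is, if $\kg$ is abelian, then
(c) holds and the only positive root is $\frac{1+2\kappa}{1+\kappa}$. If $a>0$,
real roots exist exactly when (c) holds, and they are the positive numbers
$1/x_\pm$. Proposition \ref{equal} tells us when they coincide. When they do not,
we show in \S\ref{stab} that $S(g_1)<S(g_2)$, so $g_1$ and $g_2$ are not
homothetic.

Under (a) and (b), the Ricci tensor is tangent to $\mca^{diag}$ by \eqref{D12} and
\eqref{D3}. Conversely, tangency at $\gk$ implies (a) and (b), by \eqref{std}. This
proves the claim on the Ricci flow.

For the standard metrics, $M\to H/K\times H/K$ is a Riemannian submersion with
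vertical space $\pg_3$. Its canonical variations are therefore the metrics
$(1,1,u,0)$, and $(x,x,1,0)$ is a multiple of $(1,1,1/x,0)$.
\end{proof}

\section{Stability}\label{stab}

The \emph{coindex} of a $G$-invariant Einstein metric is the largest dimension of a
space of $G$-invariant, traceless, divergence-free symmetric $2$-tensors on which
the Hessian of $\Sc$ is positive definite. The metric is \emph{$G$-unstable} if its
coindex is positive.

\begin{proof}[Proof of Theorem \ref{thm2}, {\rm(iii)}]
Let $g$ be a diagonal Einstein metric. We first check that every $G$-invariant
symmetric $2$-tensor $F$ is divergence-free. The divergence of $F$ is dual to an
invariant vector field $\xi$, which is given by an $\Ad(\Delta K)$-fixed vector of
$\pg$. Since $\kappa>0$, this vector is $\bar Z$ with $Z$ central in $\kg$. The
maps $\Ad(\exp t\bar Z)$ preserve $\kil_\ggo$ and each $\pg_i$, so $\xi$ is a
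Killing field. Integrating by parts,
$\int_M|\xi|^2=\pm\unm\int_Mg(F,\mathcal L_\xi g)=0$.

It thus suffices to study the Hessian of $S$ on diagonal metrics. In the
coordinates $u_1=ue^t$ and $u_2=ue^{-t}$, formula \eqref{DSc} gives
$$
S=u^{-2n/m}\Big(\frac{ad}2+\frac n2(1+2\kappa)\,u\cosh t
-\frac{n\kappa}4\,u^2\cosh2t\Big).
$$
Using $n\kappa=(1-a)d$, we find along $t=0$ that $S_{ut}=0$ and
$$
S_{tt}=\frac n2\,u^{1-2n/m}(1+2\kappa-2\kappa u),\qquad
S_u=-\frac{nd}{2m}\,u^{-1-2n/m}\phi(u).
$$
By \eqref{key}, $S_{tt}>0$ at $g$. So $g$ is $G$-unstable.

Suppose that $\phi$ has two positive roots. Then $S_{uu}>0$ at the smaller root
$1/x_+$, and $S_{uu}<0$ at the larger root $1/x_-$. Hence $g_1$ is a local minimum
with coindex $\ge2$, and $g_2$ is a saddle point. Since $S_u>0$ between the roots,
we also get $S(g_1)<S(g_2)$.
\end{proof}

In the abelian case $\phi'>0$ at the positive root, so the unique diagonal Einstein
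metric is also a saddle point.

\section{Non-diagonal Einstein metrics}\label{nondiag}

Now let $H/K$ be an irreducible symmetric space. Thus $K$ is an open subgroup of
the fixed point group of an involution $\theta$ of $H$, the $\kg$-module $\qg$ is
irreducible, and $C=\unm I$. The automorphisms $(h_1,h_2)\mapsto(h_2,h_1)$ and
$(\mathrm{id},\theta)$ of $G$ preserve $\Delta K$. They show that exchanging $x_1$
and $x_2$, or changing the sign of $x_4$, gives an isometric metric.

\begin{proposition}\label{nd}
A metric $(x_1,x_2,1,x_4)$ with $x_4\ne0$ is Einstein if and only if one of the
following holds:
\begin{enumerate}[\rm(1)]
\item $\{x_1,x_2\}=\{\unm,\tfrac32\}$ and $x_4=\pm\unm$;
\item $A=aI$ with $a>\unm$, $x_1=x_2=1$ and $x_4^2=\frac{2a-1}{4(2-a)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{ricci}, the equation $\Ric=\rho I$ is the pair
\begin{equation}\label{NE}
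8\rho P=4I+\tau P-2\bar P-\bar P^{-1},\qquad (8\rho-4)I=(\sigma-2\tau)(I-A).
\end{equation}
Note that
$\bar P^{-1}=\frac1D\left[\begin{smallmatrix}x_2&x_4\\x_4&x_1\end{smallmatrix}\right]$.
The off-diagonal entry of the first equation says that $8\rho=\tau+2-\frac1D$. Its
diagonal entries then say that
$$
4D(x_1-1)=x_1-x_2=4D(1-x_2).
$$
Equivalently, $x_1=1+t$ and $x_2=1-t$, where $t=0$ or $D=\unm$. We substitute these
into the second equation, using \eqref{ts}.

If $D=\unm$, it becomes $2(1-4t^2)I=-8(1-4t^2)(I-A)$. Since $I-A>0$, this holds
exactly for $t=\pm\unm$. Then $x_4^2=x_1x_2-D=\unc$, which is (1).

If $t=0$, then $D=1-x_4^2<1$, and the equation becomes $(3-4D)I=(4D-6)(I-A)$. This
holds exactly when $A=aI$ and
$$
D=D_0:=\frac{9-6a}{8-4a}.
$$
Since $1-D_0=\frac{2a-1}{4(2-a)}$, this is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (i) is case (1) of Proposition \ref{nd}.

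(ii) Lemma \ref{vogel} gives $a\ne\kappa=\unm$, and here $\disc=4(1-a)(1-2a)$. The
list therefore follows from Theorem \ref{thm2} and Proposition \ref{nd}. It remains
to distinguish the metrics, and we already know that $S(g_1)<S(g_2)$. For
$x_1=x_2=x$, formula \eqref{Sc} with $c=\frac n2$ gives
$$
S=D^{n/m}\Big(\frac{2d+n}4+\frac{n\,(3-4(x-1)^2)}{8D}\Big)
\le f(D):=D^{n/m}\Big(\frac{2d+n}4+\frac{3n}{8D}\Big).
$$
The function $f$ is strictly decreasing up to $\frac{3(n+d)}{2(2d+n)}$, which
equals $D_0$ because $n=2(1-a)d$. The metric $g_5$ has $\rho=D=\unm$, so
$S(g_5)=f(\unm)$.

If $a>\unm$, then $g_3$ has $D=D_0>\unm$, so $S(g_3)<S(g_5)$. If $a<\unm$, then
$\phi(1)=a-\unm<0$ and $\phi(\sqrt2)=3-2\sqrt2>0$. So $g_2$ has $\unm<D<1<D_0$, and
$S(g_2)<S(g_5)$.

(iii) We show that every $G$-invariant metric has the form $(x_1,x_2,x_3,x_4)$. The
Casimir operator of $\kg$ acts by $\unm$ on $\qg\otimes\RR^2$ and by $a\ne\unm$ on
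the irreducible module $\pg_3$. So these two spaces are orthogonal for every
invariant metric, and it suffices to prove that $\End_\kg(\qg)=\RR$.

A symmetric element of $\End_\kg(\qg)$ is scalar, by irreducibility. A skew element
$F$ satisfies
$$
\la[FX,Y]+[X,FY],Z\ra=\la F[Z,X],Y\ra+\la[Z,X],FY\ra=0
$$
for all $X,Y\in\qg$ and $Z\in\kg$. Extended by zero on $\kg$, it is thus a
derivation of $\hg$. Hence $F=\ad W$ with $[W,\kg]=0$. Since $\Gamma$ is
invertible, $W=0$.
\end{proof}

\begin{remark}
The metric $g_5$ is a Riemannian product. It is noted in \cite[\S2.2]{Rical} that
$M$ is diffeomorphic to $H\times(H/K)$; we use the map
$(h_1,h_2)\Delta K\mapsto(h_1h_2^{-1},h_2K)$. Give $H$ the metric
$\unm\la\cdot,\cdot\ra$ and $H/K$ the metric $\la\cdot,\cdot\ra|_\qg$. Both are
Einstein with constant $\unm$. Their product pulls back to the $G$-invariant metric
$\unm|X-Y+2Z|^2+|Y|^2$. This is $(\unm,\tfrac32,1,-\unm)$, which is isometric to
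$g_5$. It explains why $g_5$ does not depend on the symmetric space.
\end{remark}

\begin{thebibliography}{LW3}

\bibitem[AP]{AP} D.~Adamovi\'c, O.~Per\v{s}e, \emph{Some general results on
conformal embeddings of affine vertex operator algebras}, arXiv:1101.4484.

\bibitem[B]{Bss} A.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[G]{Gtr} V.~Guti\'errez, \emph{Stability of non-diagonal Einstein metrics
on homogeneous spaces $H\times H/\Delta K$}, arXiv:2409.10686.

\bibitem[H]{Hum} J.~E.~Humphreys, \emph{Introduction to Lie algebras and
representation theory}, Springer, 1972.

\bibitem[IK]{IK} A.~P.~Isaev, S.~O.~Krivonos, \emph{Split Casimir operator for
simple Lie algebras, solutions of Yang--Baxter equations and Vogel parameters},
arXiv:2102.08258.

\bibitem[LM]{LM} J.~M.~Landsberg, L.~Manivel, \emph{A universal dimension formula
for complex simple Lie algebras}, Adv. Math. \textbf{201} (2006), 379--407.

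\bibitem[LW1]{HHK} J.~Lauret, C.~Will, \emph{Einstein metrics on homogeneous spaces
$H\times H/\Delta K$}, arXiv:2402.13407.

\bibitem[LW2]{Es2} J.~Lauret, C.~Will, \emph{Einstein metrics on aligned
homogeneous spaces with two factors}, arXiv:2408.00456.

\bibitem[LW3]{Rical} J.~Lauret, C.~Will, \emph{Ricci curvature and Einstein metrics
on aligned homogeneous spaces}, arXiv:2410.13058.

\bibitem[WZ]{WZ} M.~Wang, W.~Ziller, \emph{On normal homogeneous Einstein
manifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{18} (1985), 563--633.

\end{thebibliography}

\end{document}
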